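\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\R{{\mathcal R}}
\newcommand\C{{\mathcal C}}
\newcommand\id{{\mathrm{id}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\tconv}{tconv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\sc Tropical Positivity in Rank 2 from a Single Pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandenburg, Loho and Sinn showed that the $(3\times3)$-minors are
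positive-tropical generators for the variety of matrices of rank at most $2$.
We give an elementary proof, based on one extremal choice of a
$(2\times2)$-submatrix. If every minor passes the test for positivity, then the
rows and columns through this submatrix form an explicit tropical factorization.
The same formula identifies both the positive and the really positive part with
the matrices of Barvinok rank at most $2$, and it yields the caterpillar criterion.
\end{abstract}

\section{Introduction}

The positive part of a tropical variety records the valuations of those points
whose coordinates have positive leading coefficients \cite{SW05}. Each polynomial
vanishing on the variety imposes a necessary condition on this set. Brandenburg,
Loho and Sinn \cite{BLS23} call finitely many such polynomials
\emph{positive-tropical generators} if their conditions are also sufficient.
Their main theorem on determinantal varieties \cite[Theorem 5.3]{BLS23} states
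that the $(3\times3)$-minors have this property for the $(d\times n)$-matrices of
rank at most $2$, for all $d$ and $n$. This theorem is our subject. We do not
treat their separate criteria for rank $3$ and corank $1$.

The proofs known to us pass through the geometry of tropical convex hulls.
The one in \cite{BLS23} has four ingredients: the $(3\times3)$-minors are a
tropical basis \cite{DSS05}; a triangle criterion, derived from the Birkhoff
polytope, rules out branching; the hulls of the rows and of the columns are
isomorphic \cite{DS04}; and the positive part consists of the matrices of
Barvinok rank at most $2$ \cite{Ard04}. Al Ahmadieh, Cai and Yu pointed out gaps
in the proofs of the last statement \cite[Remark 2.4]{ACY24}, see also
\cite{BLS24}, and proved it anew \cite[Theorem 2.3]{ACY24}. Their argument locates
a non-positive $(3\times3)$-submatrix in every bicolored tree that is not a
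caterpillar. Together with the tropical basis theorem, it gives the shortest
earlier proof that we know. It relies on the correspondence between matrices and
trees \cite{Dev05,MY09} and on \cite[Proposition 6.1]{DSS05}, by which Barvinok
rank $2$ can be read off from the shape of the hull, or from the
$(3\times3)$-submatrices.

We replace all of these ingredients by one inequality. Choose rows $p,q$ and
columns $r,s$ of a real matrix $A$ so that $A_{ps}+A_{qr}-A_{pr}-A_{qs}$ is as
large as possible. In each $(3\times3)$-minor bordering this \emph{pivot}, we then
know in advance the lightest even term and the heaviest odd term
(Lemma~\ref{lem:pivot}). Positivity of the minor says that the lightest even and
the lightest odd term tie, and so it becomes the equation
\begin{equation}\label{eq:formula}
  A_{ij}=\min\bigl(A_{ir}+A_{pj}-A_{pr},\; A_{is}+A_{qj}-A_{qs}\bigr).
\end{equation}
This is a tropical factorization of $A$, which lifts at once to a positive matrix
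of rank at most $2$. The resulting proof (Theorem~\ref{thm:main}) uses no outside
results. It covers both notions of positivity and allows infinite entries.
It also shows that only $(d-2)(n-2)$ minors have to be tested for a given matrix
(Remark~\ref{rem:border}).

The argument has classical models. Over a field, a matrix is recovered from the
rows and columns through a largest nonsingular submatrix, and its rank is
certified by the bordering minors. An extremal choice of this submatrix is the
maximal-volume principle of Goreinov and Tyrtyshnikov \cite{GT01}. The quantity we
maximize is the additive form of Birkhoff's projective diameter \cite{Bir57}.
Two extreme columns are also used to factor nonnegative matrices of rank $2$
\cite[Theorem 4.1]{CR93}, and the two ends of the hull play this role in
\cite[Proposition 6.1]{DSS05}. Barvinok rank $2$ is known to be recognizable in
linear time, by work of \c{C}ela, Rudolf and Woeginger; see \cite{DSS05,Shi14}.
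Our contribution is Lemma~\ref{lem:pivot} and the direct passage from the minors
to \eqref{eq:formula}, which we have not found in the literature.

\medskip
Section~\ref{sec:positivity} fixes the definitions and proves the two standard
inclusions. Section~\ref{sec:rank2} contains the pivot lemma, the theorem and the
caterpillar criterion. The adjustment of the pivot for infinite entries is
carried out in Appendix~\ref{sec:infinite}.

\section{Positivity in tropical geometry}\label{sec:positivity}

We first recall the setting of \cite{BLS23}. We then record what positivity
implies for one minor, and how a tropical factorization is lifted.

\subsection{Notions of positivity}

Let $\C$ and $\R$ be the fields of complex and real Puiseux series in $t$, and let
$\val$ denote the lowest exponent of a nonzero series. Let $\C_+$ consist of the
series whose leading coefficient is a positive real number, and put
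$\R_+=\C_+\cap\R$. Positive leading terms cannot cancel. Hence both sets are
closed under sums and products, and
\begin{equation}\label{eq:val}
  \val(x+y)=\min(\val x,\val y),\qquad \val(xy)=\val x+\val y
  \qquad\text{for } x,y\in\C_+ .
\end{equation}
We give $\T=\RR\cup\{\infty\}$ the order topology, in which $\min$ and $+$ are
continuous. For $W\subseteq\C^{d\times n}$, the \emph{positive part}
$\trop^{+\C}(W)$ is the closure of $\val(W\cap\C_+^{d\times n})$ in
$\T^{d\times n}$. The \emph{really positive part} $\trop^{+\R}(W)$ is defined in
the same way with $\R_+$.

Throughout, $V\subseteq\C^{d\times n}$ is the variety of matrices of rank at most
$2$, and $V(f)$ is the zero set of a $(3\times3)$-minor $f$. The minors are
\emph{positive-tropical generators} if
\[
  \trop^{+\C}(V)=\bigcap_f \trop^{+\C}(V(f)),
\]
and \emph{really positive-tropical generators} if the same holds for
$\trop^{+\R}$.

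\subsection{Balanced matrices and Barvinok rank}

Let $A\in\T^{d\times n}$. Given triples $I=(i_1,i_2,i_3)\in[d]^3$ and
$J=(j_1,j_2,j_3)\in[n]^3$, the \emph{weight} of $\sigma\in S_3$ is
\[
  w(\sigma)=A_{i_1j_{\sigma(1)}}+A_{i_2j_{\sigma(2)}}+A_{i_3j_{\sigma(3)}} .
\]
The following term comes from max-plus linear algebra, see \cite{AGG09}.

\begin{definition}
The matrix $A$ is \emph{balanced at $(I,J)$} if
\[
  \min_{\sigma\text{ even}} w(\sigma)=\min_{\sigma\text{ odd}} w(\sigma).
\]
It is \emph{balanced} if this holds for all $I$ and $J$.
\end{definition}

The condition does not depend on the order within $I$ or $J$. It is automatic if
$I$ or $J$ repeats an index, because exchanging the two copies reverses parities
and preserves weights. So there is one condition for each $(3\times3)$-minor.

\begin{lemma}\label{lem:balanced}
Let $f$ be the minor with rows $I$ and columns $J$. Every
$A\in\trop^{+\C}(V(f))$ is balanced at $(I,J)$.
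\end{lemma}

\begin{proof}
If $Z\in\C_+^{d\times n}$ and $f(Z)=0$, then
\[
  \sum_{\sigma\text{ even}}\ \prod_{k=1}^3 Z_{i_kj_{\sigma(k)}}
  =\sum_{\sigma\text{ odd}}\ \prod_{k=1}^3 Z_{i_kj_{\sigma(k)}} .
\]
By \eqref{eq:val}, the matrix $\val(Z)$ is balanced at $(I,J)$. This condition is
closed, so it passes to limits.
\end{proof}

A matrix $A$ has \emph{Barvinok rank at most $2$} if $A=X\odot Y$ for some
$X\in\T^{d\times2}$ and $Y\in\T^{2\times n}$, where
$(X\odot Y)_{ij}=\min(X_{i1}+Y_{1j},\,X_{i2}+Y_{2j})$. We lift such matrices in
the usual way, as in \cite[Theorem 2.3]{ACY24}.

\begin{lemma}\label{lem:lift}
Every matrix of Barvinok rank at most $2$ lies in $\trop^{+\R}(V)$.
\end{lemma}

\begin{proof}
If $X$ and $Y$ have rational entries, put
$Z_{ij}=t^{X_{i1}}t^{Y_{1j}}+t^{X_{i2}}t^{Y_{2j}}$. Then $Z\in\R_+^{d\times n}$
has rank at most $2$ and $\val(Z)=X\odot Y$. The general case follows because the
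rationals are dense in $\T$ and $\odot$ is continuous.
\end{proof}

\section{Rank 2}\label{sec:rank2}

It remains to factor a balanced matrix. We do this first, and then deduce the
theorem and its form for trees.

\subsection{The pivot}

For a real matrix $A$, rows $p,q$ and columns $r,s$, not necessarily distinct, put
\[
  \delta_A(p,q;r,s)=A_{ps}+A_{qr}-A_{pr}-A_{qs}.
\]
A \emph{pivot} of $A$ is a quadruple $(p,q;r,s)$ that maximizes $\delta_A$.
Bordering it by a row $i$ and a column $j$ gives
\begin{equation}\label{eq:border}
  I=(p,q,i),\quad J=(r,s,j),\qquad\text{with submatrix}\quad
  \begin{pmatrix}
    A_{pr}&A_{ps}&A_{pj}\\
    A_{qr}&A_{qs}&A_{qj}\\
    A_{ir}&A_{is}&A_{ij}
  \end{pmatrix}.
\end{equation}

\begin{lemma}[Pivot lemma]\label{lem:pivot}
Let $(p,q;r,s)$ be a pivot of $A\in\RR^{d\times n}$. In every submatrix
\eqref{eq:border}, the identity has the smallest weight among the even
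permutations, and the transposition $(12)$ has the largest weight among the odd
permutations.
\end{lemma}

\begin{proof}
Let $\Delta=\delta_A(p,q;r,s)$, so that $w((12))=w(\id)+\Delta$. Any two
permutations $\sigma,\tau\in S_3$ of opposite parity differ by exchanging the
values at two positions $k,l$. Therefore
\begin{equation}\label{eq:exchange}
  w(\tau)-w(\sigma)=\delta_A(i_k,i_l;\,j_{\sigma(k)},j_{\sigma(l)})\le\Delta .
\end{equation}
For even $\sigma$ and odd $\tau$, this gives
\[
  w(\sigma)\ge w((12))-\Delta=w(\id)
  \qquad\text{and}\qquad
  w(\tau)\le w(\id)+\Delta=w((12)). \qedhere
\]
\end{proof}

If $A$ has both finite and infinite entries, then a quadruple with the same
property and with $A_{pr},A_{qs}$ finite is provided by Lemma~\ref{lem:infinite}.
We call it a pivot as well.

\begin{prop}[Pivot formula]\label{prop:formula}
Let $(p,q;r,s)$ be a pivot of $A$, and let $i\in[d]$, $j\in[n]$. Then $A$ is
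balanced at the pair $(I,J)$ in \eqref{eq:border} if and only if
\eqref{eq:formula} holds.
\end{prop}

\begin{proof}
By the pivot lemma, the even minimum is $w(\id)$, and $(12)$ can be omitted from
the odd minimum. So being balanced means $w(\id)=\min\bigl(w((13)),w((23))\bigr)$,
that is,
\[
  A_{pr}+A_{qs}+A_{ij}
  =\min\bigl(A_{pj}+A_{qs}+A_{ir},\; A_{pr}+A_{qj}+A_{is}\bigr).
\]
Subtracting $A_{pr}+A_{qs}$ gives \eqref{eq:formula}.
\end{proof}

\subsection{Generators of positivity}

\begin{theorem}\label{thm:main}
For all $d,n$ and all $A\in\T^{d\times n}$, the following are equivalent:
\begin{enumerate}[(i)]
  \item $A\in\trop^{+\R}(V)$.
  \item $A\in\trop^{+\C}(V)$.
  \item $A\in\trop^{+\C}(V(f))$ for every $(3\times3)$-minor $f$.
  \item $A$ is balanced.
  \item $A$ has Barvinok rank at most $2$.
\end{enumerate}
In particular, the $(3\times3)$-minors are both positive-tropical and really
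positive-tropical generators for $V$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold because
$\R_+\subseteq\C_+$ and $V\subseteq V(f)$. Lemma~\ref{lem:balanced} gives
(iii)$\Rightarrow$(iv), and Lemma~\ref{lem:lift} gives (v)$\Rightarrow$(i).

Assume (iv). If all entries of $A$ are infinite, then (v) is clear. Otherwise,
choose a pivot. By Proposition~\ref{prop:formula}, equation \eqref{eq:formula}
holds for all $i,j$. Thus $A=X\odot Y$ with
\[
  X_{i1}=A_{ir},\qquad X_{i2}=A_{is},\qquad
  Y_{1j}=A_{pj}-A_{pr},\qquad Y_{2j}=A_{qj}-A_{qs},
\]
which proves (v).

The equivalence of (ii) and (iii) says that the minors are positive-tropical
generators. The really positive version follows from
\[
  \trop^{+\R}(V)\subseteq\bigcap_f\trop^{+\R}(V(f))
  \subseteq\bigcap_f\trop^{+\C}(V(f))=\trop^{+\R}(V). \qedhere
\]
\end{proof}

We call $A$ \emph{positive} if it satisfies these conditions. Note that the
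factors $X$ and $Y$ above are real whenever $A$ is.

\begin{example}[A factorization]
The following matrix, taken from \cite[Section 3.3]{BLS23}, has the pivot
$(1,3;1,3)$, with $\Delta=5$. The pivot formula reads
\[
  \begin{pmatrix}0&0&2\\0&0&1\\3&1&0\end{pmatrix}
  =\begin{pmatrix}0&2\\0&1\\3&0\end{pmatrix}\odot
   \begin{pmatrix}0&0&2\\3&1&0\end{pmatrix}.
\]
Maximality matters here. The quadruple $(1,3;1,2)$ has $\delta_A=2$, so it selects
a tropically nonsingular submatrix, but \eqref{eq:formula} would then give $-1$
for the entry $A_{13}=2$.
\end{example}

\begin{remark}\label{rem:border}
The proof of (iv)$\Rightarrow$(v) uses only the submatrices \eqref{eq:border}, and
those with a repeated index are always balanced. Suppose that $A$ is real and
$\Delta>0$, so that $p\ne q$ and $r\ne s$. Then $A$ is positive if and only if it
is balanced at the $(d-2)(n-2)$ minors containing the pivot. If $\Delta=0$, then
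all weights in each minor agree, and $A$ is positive.
\end{remark}

\subsection{Caterpillar trees}

Regard the columns $A_1,\dots,A_n$ of a real matrix as points of
$\RR^d/\RR\mathbf 1$. Their tropical convex hull $\tconv(A_1,\dots,A_n)$ is the
set of all coordinatewise minima $\min_j(\lambda_j\mathbf 1+A_j)$ with
$\lambda_j\in\RR$. In tropical rank at most $2$, the bicolored phylogenetic tree of
$A$ is defined by attaching leaves to this hull \cite{Dev05,MY09}. It is a
\emph{caterpillar} if the hull is a path, possibly a single point. The criterion
\cite[Corollary 5.6]{BLS23} is therefore contained in the following statement.

\begin{corollary}
A matrix $A\in\RR^{d\times n}$ is positive if and only if the tropical convex hull
of its columns is a path.
\end{corollary}

\begin{proof}
The hull of two points $u,v$ is a path from $v$ to $u$. Indeed, it is traced by
$\min(u,\lambda\mathbf 1+v)$ as $\lambda$ runs from $u_a-v_a=\min_k(u_k-v_k)$ to
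$u_b-v_b=\max_k(u_k-v_k)$. This parametrization is injective modulo $\mathbf 1$,
since the $a$th coordinate is $u_a$ and the $b$th is $\lambda+v_b$.

If $A$ is positive, then \eqref{eq:formula} places every column in
$\tconv(A_r,A_s)$, so the hull equals this path. Conversely, suppose that the hull
is a path with ends $u,v$. It contains the connected set $\tconv(u,v)$, which
contains both ends, and so the two sets are equal. Hence $A=X\odot Y$ where $X$
has the columns $u,v$, and $A$ is positive by Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Appendix: Infinite entries}\label{sec:infinite}

This appendix is needed only because closures are taken in $\T^{d\times n}$ rather
than in $\RR^{d\times n}$. To select the pivot, we use the familiar device of
replacing $\infty$ by a large number; compare \cite[Section 3]{Shi14}.

\begin{lemma}\label{lem:infinite}
Suppose that $A\in\T^{d\times n}$ has a finite entry. Then there is a quadruple
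$(p,q;r,s)$, with $A_{pr}$ and $A_{qs}$ finite, for which the conclusion of
Lemma~\ref{lem:pivot} holds.
\end{lemma}

\begin{proof}
Let $m$ be the largest absolute value of a finite entry, and obtain $B$ from $A$
by replacing each $\infty$ with $5m+1$. Among the quadruples with $A_{pr}$ and
$A_{qs}$ finite, choose one that maximizes $\delta_B$, and let $\Delta$ be this
maximum. Fix $i,j$, and write $w$ and $b$ for the weights of \eqref{eq:border} in
$A$ and in $B$. Then $b((12))=b(\id)+\Delta$.

If $w(\sigma)$ is finite, then $b(\sigma)=w(\sigma)\le3m$, and otherwise
$b(\sigma)\ge3m+1$. Hence $b(\sigma)\le b(\tau)$ implies $w(\sigma)\le w(\tau)$.
Moreover, if $\sigma$ and $\tau$ have opposite parity and $w(\sigma)$ is finite,
then $b(\tau)-b(\sigma)\le\Delta$. This follows as in \eqref{eq:exchange}, because
the two subtracted entries are terms of $w(\sigma)$ and thus finite in $A$.

Let $\sigma$ be even. If $w(\sigma)$ is finite, then
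$b(\sigma)\ge b((12))-\Delta=b(\id)$, and so $w(\sigma)\ge w(\id)$. If
$w(\sigma)=\infty$, the last inequality is trivial.

Let $\tau$ be odd. If $A_{ij}$ is finite, then so is $w(\id)$. Hence
$b(\tau)\le b(\id)+\Delta=b((12))$, and so $w(\tau)\le w((12))$. If
$A_{ij}=\infty$, then $w((12))=\infty$ and the last inequality is again trivial.
\end{proof}

\end{document}
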